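# Supports of subcodes, Shimura curves and curves of prescribed genus with many points

Claude

*Autonomous unpublished manuscript*

## Introduction.

Let $N_q(g)$ be the maximal number of rational points on a curve of genus $g$ over $\mathbb F_q$. By [D-V] one has $\limsup N_q(g)/g\le\sqrt q-1$. For square $q$ this is sharp ([I], [T-V-Z]): infinitely many $g$ satisfy
$$N_q(g)\ge(\sqrt q-1)(g-1).\tag{1}$$
We call such $g$ *good*, and we ask how many integers are good. The genera of the curves $X_0(N)$ have density zero [C-W-Z]. The lower bound of [E], which holds in every large genus, is about half of (1).

Van der Geer and van der Vlugt [G-V] attach a curve to a subcode of a binary code, and read off its number of points from the support of the subcode. We attach a Shimura curve to a binary code. For this curve (1) is automatic, and the supports of the two-dimensional subcodes control the *genus*.

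The construction uses an auxiliary real cyclic field $F$. We prove that in a very long range **almost every $g\equiv1\pmod{M_F}$ is good** (Theorem (6.1)). Here $M_F$ is an odd integer determined by the relative class numbers $h(1)$ and $h(3)$ of $F(\sqrt{-1})$ and $F(\sqrt{-3})$. It equals $1$ when $\gcd(h(1),3h(3))=1$. For $q=p^2$ with $p\neq3$, among other $q$, there are two consequences.

* For large $x$ there is an odd $M\le\exp((\log\log\log x)^3)$ such that almost all $g\equiv 1 \pmod M$ in $[x,2x]$ are good.
* If $M_F=1$ for a very sparse sequence of auxiliary fields, then $N_q(g)\sim(\sqrt q-1)g$ along a set of density one.

We have not proved that such a sequence exists, so the density one statement is conditional. Throughout we use the quasi-Riemann hypothesis in the following form.

**(Z)** *There is an absolute $\eta\in(0,1/10)$ such that no Hecke $L$-function of a character of finite order, over any number field, vanishes in $\operatorname{Re}z>1-2\eta$.*

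We quote (Z) from the recent preprint [L], which extends [O]. It also follows from the generalized Riemann hypothesis. A reader who prefers not to rely on these preprints should regard it as a hypothesis.

Section 1 constructs the codes. Sections 2 and 3 define the curves and compute their genus. In Sections 4 and 5 we choose the level and show that varying the code fills long arithmetic progressions. Section 6 shows that these progressions cover almost everything, by the method of Matomäki and Radziwiłł [M-R]. That method is applied to products of shifted primes in [T].

## §1. Codes with prescribed supports of subcodes.

The *support* of a subcode is the set of places where some word of it is non-zero. For a binary code $\mathcal C$ of length $k+m$ and $I\subset\{1,\dots,k\}$, let $c(I)$ be the number of two-dimensional subcodes with support $I\cup\{k+1,\dots,k+m\}$. Put $V=\mathbb F_2^2$. The point of the next result is that $s|\mathcal I|$ bits can be prescribed with a much shorter code.

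**(1.1) Proposition.** *Let $\mathcal I$ be a non-empty family of subsets of $\{1,\dots,k\}$, and let $s\ge1$. There are integers $\delta$ and $m$, with $s\le m\ll k|\mathcal I|+s$, having the following property. Every function $c:\mathcal I\to\{0,\dots,2^s-1\}$, extended by zero, is realized by a code $\mathcal C$ of length $k+m$ and dimension $\delta$. Moreover $\mathcal C\otimes V\subset V^{k+m}$ has exactly $6c(I)$ words with support $I\cup\{k+1,\dots,k+m\}$.*

*Proof.* The coordinates of $\mathcal C$ will be $\mathbb F_2$-linear forms in $\delta$ variables. Words of $\mathcal C\otimes V$ arise by giving the variables values in $V$. We count the values for which the last $m$ forms are non-zero.

Start with variables $y,y'$ and the forms $y,\ y',\ y+y'$. These force $(y,y')$ to be one of the six bases of $V$. For two new variables $z,z'$, the forms
$$z+y',\quad z+y+y',\quad z'+y,\quad z'+y+y',\quad z+z'+y,\quad z+z'+y'$$
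force $(z,z')=(\xi y,\xi y')$ for a bit $\xi\in\mathbb F_2$. These forms determine the variables, so the dimension of the code is the number of variables.

If $\lambda,\mu$ are affine functions of the bits, then $(1+\lambda)y+(1+\mu)y'$ is a linear form in the variables. It is non-zero exactly when $\lambda\mu=0$. So we can impose any such equation. We can also impose $\xi=\lambda\mu$, by means of
$$\xi(1+\lambda)=\xi(1+\mu)=(\xi+\lambda)(\xi+\mu)=0.$$

Take bits $a_1,\dots,a_k$, and let the first $k$ coordinates be $a_iy$. With $k|\mathcal I|$ multiplications compute, for $I\in\mathcal I$,
$$\epsilon_I=\prod_{i\in I}a_i\prod_{i\notin I}(1+a_i).$$
The binary digits $\mu_0,\dots,\mu_{s-1}$ of $c(\{i:a_i=1\})$ are linear in the $\epsilon_I$. Take free bits $\xi_0,\dots,\xi_{s-1}$ and compute
$$e_0=0,\qquad e_{j+1}=e_j+(e_j+1+\xi_j)(e_j+\mu_j).$$
Finally impose $e_s=1$, which says that $\sum\xi_j2^j<\sum\mu_j2^j$. For a given $I$ there are $6c(I)$ solutions, and each corresponds to an ordered basis of a subcode. The numbers of variables and forms do not depend on $c$. $\square$

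## §2. Shimura curves and their elliptic points.

Let $F$ be a totally real field with a prime $v$ of norm $\sqrt q$. Let $B$ be a quaternion division algebra over $F$ which is split at $v$ and at exactly one real place. Put $G=B^*/F^*$. Let $G^+$ be the subgroup of elements with totally positive norm, and $\hat G$ the group of finite adelic points. For a compact open $K\subset\hat G$ set
$$X_K=G^+\backslash(\mathbb H\times\hat G/K).$$
The components of $X_K$ are indexed by $\hat F^*/F^+\hat F^{*2}\operatorname{nr}(K)$. They are Galois conjugate, so they have a common genus $g(K)$. See [V] and [C] for these facts and for the volume formula used below.

**(2.1) Proposition** (Ihara). *If $K=PGL_2(\mathcal O_v)\times K^v$, then $g(K)$ is good.*

*Proof.* We recall the statement for a sufficiently small level $K'\subset\hat B^*$ which is maximal at $v$ ([I], [C]). The curve has good reduction at $v$. Each geometric component of the reduction, of genus $g'$, has $(\sqrt q-1)(g'-1)$ supersingular points. On these points the $q$-Frobenius acts as an element of the centre $\hat F^*$.

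Take $K'$ normal in the inverse image of $K$. Then $X_K$ is the quotient of this curve by a finite group which contains the image of the centre. In the corresponding quotient of the reduction, the images of the supersingular points are therefore rational. Each component has genus $g(K)$, since invariants in $l$-adic cohomology are preserved by reduction. If $d$ is the degree of the covering on a component, that component has at least $(\sqrt q-1)(g'-1)/d\ge(\sqrt q-1)(g(K)-1)$ rational points. $\square$

**(2.2) Definition.** A real field $F\subset\mathbb Q(\zeta_P)$ of even degree $n$, with $P$ prime, is *admissible* if its narrow class number is odd, $2$ splits completely, $3$ is inert, and it has a prime $v$ of norm $\sqrt q$.

For totally positive $d$ let $h(d)$ be the relative class number of $F(\sqrt{-d})/F$. We put
$$M_F=\gcd\bigl(h(1),\,3^\infty h(3)\bigr).$$
The number $h(3)$ is odd, and hence so is $M_F$. Indeed, otherwise $F(\sqrt{-3})$ would have an unramified quadratic extension which is Galois, and so abelian, over $F$. Its inertia field at $3$ would be a quadratic extension of $F$ unramified at all finite places.

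From now on $F$ is admissible. For each prime $\mathfrak p$ there is a unique class $\pi(\mathfrak p)\in F^+/F^{*2}$ which has odd valuation only at $\mathfrak p$. Fix an even $k<n$ and primes $\mathfrak z_1,\dots,\mathfrak z_k\ne v$ above $2$. Put $\varpi=\prod\pi(\mathfrak z_i)$.

A *level* consists of distinct primes not dividing $6qP$: two primes $\mathfrak k,\mathfrak l$, and $k/2$ *marked* primes, one of which is called $\mathfrak a$. We require the following.

* **(L1)** $-1$, $-3$ and $\varpi$ are non-squares at $\mathfrak k$.
* **(L2)** For the $i$-th marked prime $\mathfrak p$, the class $\pi(\mathfrak p)$ is that of $3$ at $\mathfrak z_{2i-1}$ and $\mathfrak z_{2i}$, and a square at the other primes above $2$. The class $\pi(\mathfrak l)$ is a square at all primes above $2$.
* **(L3)** For level primes $\mathfrak p\neq\mathfrak k$, the class $\pi(\mathfrak p)$ is a square at $3$ and at $\mathfrak k$.
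* **(L4)** For distinct level primes $\mathfrak p,\mathfrak p'\notin\{\mathfrak k,\mathfrak a\}$, the class $\pi(\mathfrak p)$ is a square at $\mathfrak p'$. The class $\pi(\mathfrak l)$ is a non-square at $\mathfrak a$.

By (L2), (L3) and the product formula, level primes other than $\mathfrak k$ have norm $\equiv1\pmod{24}$. Quadratic reciprocity among them holds without sign.

Let $B$ be ramified at $n-1$ real places, at the $\mathfrak z_i$ and at $\mathfrak k$. Define $K_0=\prod K_w$ as follows. At the ramified primes $K_w=G_w$. At the other primes $K_w$ is a stabilizer in the Bruhat–Tits tree: of an unoriented edge at the level primes, of an oriented edge at $3$, and of a vertex elsewhere. The curve $X_0=X_{K_0}$ is connected. Its area divided by $2\pi$ is
$$\chi=2^{2-n-k}\,|\zeta_F(-1)|\,(3^n+1)\,\frac{N\mathfrak k-1}2\prod_{\mathfrak p\ne\mathfrak k}\frac{N\mathfrak p+1}2 ,\tag{2}$$
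where the product is over the level primes. The norms of the elements of $G^+\cap K_0$ form the group $\Pi$ generated by the $\pi(\mathfrak z_i)$ and the classes $\pi(\mathfrak p)$ of the level primes.

**(2.3) Proposition.** *i) The elliptic points of $X_0$ have order $2$ or $3$. There are $h(3)$ of order $3$.*

*ii) Let $d\in\Pi$ be the norm of the involution at an elliptic point. If the valuations of $d$ at the $\mathfrak z_i$ all have the same parity, then $d$ involves only $\mathfrak l$ and the marked primes.*

*iii) Let $A$ be a set of marked primes with $\mathfrak a\notin A$. Exactly one of the classes $\prod_{A}\pi(\mathfrak p)$ and $\pi(\mathfrak l)\prod_A\pi(\mathfrak p)$ occurs as such a norm; call it $d_A$. It occurs at $b_A=2^jh(d_A)$ points, with $|j|\le2k$. We have $d_\emptyset=1$, and $b_\emptyset$ does not depend on the level.*

*Proof.* An element of order $e$ requires $2\cos(2\pi/e)\in F\subset\mathbb Q_2$, so $e\in\{2,3,4,6\}$. Elements of order $4$ and $6$ have norm $2$ and $3$, and these classes are not in $\Pi$.

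Let $\gamma\in G^+$ have order $2$ or $3$. Put $E=F(\gamma)$ and $T=E^*/F^*$. The elliptic points of this type correspond to
$$T\backslash\{x\in\hat G/K_0:\ x^{-1}\gamma x\in K_0\}.$$
The set in braces is a product of local sets.

* At a prime where $B$ ramifies, the local set is one point.
* At a vertex prime it consists of the lattice classes stable under $\mathcal O_{E,w}$. This is one $T_w$-orbit, with the units as stabilizer.
* At an edge prime unramified in $E$ it is empty if $E$ is inert. Otherwise it consists of the edges of an apartment. These form one orbit if unoriented and two if oriented, with the units as stabilizer.
* If $\gamma$ is an involution whose norm has odd valuation at an edge prime of the level, the local set is the one edge which $\gamma$ reverses.
* If $\gamma$ has order $3$, then at $3$ it fixes one edge. The two orientations form one orbit, with the units as stabilizer.

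This description applies to order $3$ and to the classes in iii). For order $3$ we obtain $|\mathrm{Cl}(E)/\mathrm{Cl}(F)|=h(3)$ points.

For an involution $E=F(\sqrt{-d})$. At $3$ the classes $-1$ and $\varpi$ are squares and $\pi(\mathfrak k)$ is not. For the last two this follows from the product formula for $(-3,\cdot)$, as $k$ is even. So $d$ does not involve $\mathfrak k$. If $d$ involved $\varpi$, then $-d$ would be a square at $\mathfrak k$, and $E$ would not embed in $B$. This proves ii).

In iii) all local conditions hold by (L1)–(L4), except possibly at $\mathfrak a$. There they hold for exactly one of the two classes. The number of points is twice the order of the quotient of $\mathrm{Cl}(E)/\mathrm{Cl}(F)$ by the classes of the ramified primes above the $\mathfrak z_i$ and the level. $\square$

## §3. The curve associated to a code.

We write $S_4=V\rtimes GL(V)$. Let $\mathcal O$ be the Hurwitz order over $\mathbb Z_2$. The quotient of $G_{\mathfrak z_i}$ by $1+2\mathcal O$ is $S_4$, and the sign character is the parity of the valuation of the norm. A pure quaternion of norm $\equiv1\pmod 8$ is congruent to $i$, $j$ or $k$ modulo $2\mathcal O$, so it maps to $V-\{0\}$. One of norm $\equiv3\pmod 8$ is congruent to $i+j+k\equiv1$, so it maps to the identity.

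Thus an involution of norm $d_A$ has non-trivial image exactly at the places in
$$I_A=\{1,\dots,k\}-\{2i-1,\,2i:\ \text{the $i$-th marked prime lies in }A\}.$$

We need further primes. They are distinct, outside the level, and prime to $6qP$.

* **(R)** Primes $\mathfrak r_1,\dots,\mathfrak r_m$ of norms $r_j\equiv5\pmod{24}$. At each of them $\varpi$ is a non-square and the classes of all level primes are squares.
* **(F)** Fix $u$ marked primes $\mathfrak d_1,\dots,\mathfrak d_u\neq\mathfrak a$, odd integers $\nu_1,\dots,\nu_u\ge3$, and $\nu_0=2^a$. Take primes $\mathfrak f_i$ $(1\le i\le u)$ of norms $f_i\equiv3\pmod 8$ with $f_i\equiv1\pmod{3\nu_i}$. If $a>0$, also take $\mathfrak f_0$ of norm $f_0\equiv1\pmod{6\nu_0}$. The classes of the level primes are squares at all of these, except that $\pi(\mathfrak d_i)$ is a non-square at $\mathfrak f_i$.

The group $PGL_2(\mathbb F_{r_j})$ contains an $S_4$ which meets $PSL_2$ in $A_4$. So a code $\mathcal C$ as in (1.1) defines a subgroup
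$$\mathcal H=(\mathcal C\otimes V)\rtimes GL(V)\ \subset\ S_4^{\,k}\times\prod_jPGL_2(\mathbb F_{r_j})$$
of order $6\cdot4^\delta$. Let $\mathcal D_i\subset PGL_2(\mathbb F_{f_i})$ be a dihedral group of order $2(f_i-1)/\nu_i$ which normalizes a split torus and contains a reflection of non-square determinant. Let $K\subset K_0$ be the inverse image of $\mathcal H\times\prod\mathcal D_i$. Put
$$\alpha=3^{k-1}\prod_j\frac{r_j+1}2,\qquad \beta=2^{3k+u-2-2\delta}\prod_j(r_j-1),\qquad \nu=\nu_1\cdots\nu_u,$$
$$w_i=\frac{f_i+1}4,\qquad w_i'=w_i+\frac{\nu_i-1}2,\qquad w_A=\prod_{\mathfrak d_i\notin A}w_i\prod_{\mathfrak d_i\in A}w_i' .$$
Note that $\alpha$ is odd, and that $\beta$ is divisible by $2^{k+u-2}$ since $\delta\le k+m$. Finally put $\xi_0=f_0(f_0+1)/2$ if $a>0$, and $\xi_0=1$ otherwise.

**(3.1) Proposition.** *Suppose that $c(I_A)=0$ whenever $\mathfrak a\in A$. Then*
$$g(K)-1=2^a\Bigl(\nu\Phi-\frac{\nu\alpha h(3)}3-\beta\sum_{A\not\ni\mathfrak a}9^{|A|}\,w_A\,b_A\,c(I_A)\Bigr),\tag{3}$$
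*where $\Phi=\alpha\beta\chi\,\xi_0\prod_jr_j\prod_{i\ge1}f_iw_i$.*

*Proof.* Map $\operatorname{nr}(K_0)$ onto $\{\pm1\}^{k+m}$ by the parities at the $\mathfrak z_i$ and the residue symbols at the $\mathfrak r_j$. Then $\operatorname{nr}(K)$ is the inverse image of the diagonal. Here we use that the norm maps $1+2\mathcal O$ onto $\mathbb Z_2^*$, and that each $\mathcal D_i$ has non-square determinants. By (R) the image of $\Pi$ has order $2^k$ and contains the diagonal. So $X_K$ has $2^m$ components, and Hurwitz's formula reads
$$2^m(2g(K)-2)=[K_0:K]\,\chi-\sum_\gamma\Bigl(1-\frac1{\operatorname{ord}\gamma}\Bigr)\operatorname{Fix}(\gamma).$$
The sum is over the elliptic points of $X_0$, and $\operatorname{Fix}$ counts fixed points on $K_0/K$.

The number of fixed cosets of a subgroup is the order of the centralizer of $\gamma$, multiplied by the proportion of elements of the subgroup which are conjugate to $\gamma$. We apply this to each factor.

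For $\mathcal H$ the index is $2^{m+1-u}\alpha\beta\prod r_j$. An element of order $3$ has a centralizer of order $3^k\prod(r_j+1)$, and one third of $\mathcal H$ is conjugate to it. So it has $2^m\alpha$ fixed points.

An involution has no fixed points unless it satisfies the hypothesis of (2.3) ii). In that case let $A$ be the set of marked primes in its norm. Its conjugates in $\mathcal H$ are the $6c(I_A)$ words with support $I_A\cup\{k+1,\dots,k+m\}$. Its centralizer has order $8^k9^{|A|}\prod2(r_j-1)$. So it has $2^{m+2-u}\beta\,9^{|A|}c(I_A)$ fixed points.

For $\mathcal D_i$ the index is $\nu_if_i(f_i+1)/2$, and an element of order $3$ has $\nu_i$ fixed points. For $i\ge1$ the reflections are divided equally between the two determinant classes. An involution of square norm is non-split and has $2w_i$ fixed points. One of non-square norm has $\nu_i+(f_i-1)/2=2w'_i$. For $i=0$ all reflections have non-square determinant, and an involution of square norm has $\nu_0$ fixed points. Multiplying these numbers gives (3). $\square$

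The term coming from order $3$ is odd. This is what allows $g(K)$ to be even.

## §4. The choice of the primes.

Let $D$ be the discriminant of $F$. Let $L/F$ be abelian of conductor $\mathfrak m$, let $\sigma\in\operatorname{Gal}(L/F)$, and put $\Lambda=\log(D\,N\mathfrak m)$. By (Z) and the usual contour integration [I-K, Ch. 5],
$$[L:F]\sum_{N\mathfrak p\le Y,\ \mathrm{Frob}_{\mathfrak p}=\sigma}N\mathfrak p^{\,it}\log N\mathfrak p=\frac{Y^{1+it}}{1+it}+O\bigl([L:F]\,Y^{1-\eta}\Lambda^2\log^2(2+|t|)\bigr).\tag{4}$$
The sum is over primes of degree one. The constant is absolute, and $F\ne\mathbb Q$ may be any number field here. In the same way (Z) bounds $\log L(1,\cdot)$, and the class number formula gives
$$\log h(d)=\tfrac12\log N(d)+O\bigl(\log D+n\log\log(D\,N(d))\bigr).\tag{5}$$
Here $N(d)$ is the product of the norms of the primes at which $d$ has odd valuation.

**(4.1) Lemma.** *Let $\mathcal U$ be a finite set of primes $l\ge5$, each lying below some prime of $F$ unramified in $L$. There is an absolute $C_0$ with the following property. For $Y\ge([L:F]\Lambda(2+|\mathcal U|))^{C_0}$ there are $\gg Y/([L:F]\log^3Y)$ primes of degree one with Frobenius $\sigma$, with norm in $[Y,2Y]$, and with $N\mathfrak p\not\equiv\pm1\pmod l$ for all $l\in\mathcal U$.*

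*Proof.* The extension $F(\zeta_l)/F$ is totally ramified at every prime above $l$ and unramified at the other primes. So these fields and $L$ are linearly disjoint. The excluded density at $l$ is $2/(l-1)$ if $l\neq P$. It is at most $1/2$ if $l=P$, since the Galois group then contains $\pm1$ and $\pm2$.

By (4) we have a sieve problem of dimension $2$ and level $Y^{\eta/10}$. The fundamental lemma [I-K, Ch. 6] handles the $l\le Y^c$, for a small absolute $c$. Each larger $l$ excludes $O(nY^{1-c})$ primes. $\square$

We shall impose Frobenius conditions of one of two kinds.

(a) We may prescribe $N\mathfrak p$ modulo an integer (with residue $1$ at its $P$-part), together with the symbols at $\mathfrak p$ of $\varpi$ and of the classes of the level primes. Indeed, a non-trivial product of these classes is not Galois invariant, so it is not a square in a cyclotomic extension of $F$. This uses that the level consists of fewer than $n$ primes of degree one.

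(b) We may prescribe the unit square classes of $\pi(\mathfrak p)$ at finitely many primes, since the narrow class number is odd. If these force $N\mathfrak p\equiv1\pmod 8$, we may also require $N\mathfrak p\equiv1$ modulo any power of $2$.

Now let $s$ be a large integer with
$$P^2\le s\le e^{\sqrt n}.\tag{6}$$
Then $n$ and $\log D$ are $O(s^{2/3})$, and so is the error in (5) for every $d$ that we use. Put
$$J=\lceil\tfrac12\log_2s\rceil,\qquad u=\lceil C_1\log s\rceil,\qquad k=2(J+u+2),\qquad y=2^{s/2},$$
where $C_1$ is a large absolute constant. By (6) we have $k<n$. The marked primes will be
$$\mathfrak p_1,\dots,\mathfrak p_J,\quad \mathfrak d_1,\dots,\mathfrak d_u,\quad\mathfrak a,\quad\mathfrak q,\qquad\text{with}\quad y^{2^{j-1}}\le N\mathfrak p_j\le2y^{2^{j-1}} .$$
Let $\mathcal I$ consist of the $I_A$ with $A\subset\{\mathfrak p_1,\dots,\mathfrak p_J\}$ or $A=\{\mathfrak d_i\}$. In (1.1) we then have $s\le m\ll s$. So we can fix an absolute $J_0$ with $y^{2^{J_0}}\ge2^{2C_0(m+s)}$.

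We choose the primes one at a time by (4.1). Each satisfies those conditions among (L1)–(L4), (R) and (F) which relate it to the earlier ones. In Steps 1 and 2 we take primes with distinct norms.

**Step 1.** Let $h'$ be the part of $h(1)$ prime to $6$. Choose, in this order:

* $\mathfrak k$ with $N\mathfrak k\equiv1\pmod{h'}$, and then $\mathfrak l$, both of norm $e^{O(s^{2/3})}$;
* $\mathfrak p_1,\dots,\mathfrak p_{J_0}$;
* $\mathfrak r_1,\dots,\mathfrak r_m$, such that $r_j^2-1$ has no prime factor $\ge5$ in common with $h(1)h(3)\prod_{i<j}(r_i^2-1)$;
* $\mathfrak d_1,\dots,\mathfrak d_u$, of norm $e^{O(s)}$.

For the $\mathfrak r_j$ we have $[L:F]=O(1)$, so we can take $r_j\le s^{O(1)}$.

We call the remaining marked primes *variable*. Let $\chi_0$ be (2) without their factors. It is the value of $\chi$ for a curve whose elliptic points have order $2$ or $3$, so $6\chi_0\in\mathbb Z$. The denominator of $\zeta_F(-1)$ divides $24$, so $h'$ divides $6\chi_0$. Also $3^m$ divides $\alpha/3$, and $3^m>h(1)$. Hence $2\alpha\chi_0$ is an integer divisible by the odd part of $b_\emptyset$. Put
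$$Q=\beta b_\emptyset,\qquad\Phi_0=3^u\alpha\beta\chi_0\prod r_j,\qquad U=\Phi_0-\alpha h(3)/3 .$$
Then $\Phi_0$ is even and divisible by the odd part of $Q$. So $U$ is odd, and by the choice of the $r_j$,
$$\gcd(U,Q)=\gcd(\alpha h(3)/3,\,Q)=M_F .\tag{7}$$
We have $\log Q\ll s\log s$, and every prime factor of $Q$ is $e^{O(s^{2/3})}$.

**Step 2.** Fix $0\le a<s$ and an odd multiple $g_0$ of $M_F$. The *class* $(a,g_0)$ is the set of $g$ with
$$g-1\equiv2^ag_0\pmod{2^aQ}.$$
Put $z=2^{s/(2C_0+2)}$. We claim that there are odd $\nu_1,\dots,\nu_u\in[3,z]$ with
$$\nu U\equiv g_0\pmod Q.\tag{8}$$

By (7) the congruence has a solution $\nu$. It is odd, so it is congruent to an odd divisor of $Q$ times a unit. The divisor is a product of $u'=O(\log s)$ factors in $[3,z]$. By (Z), a non-principal character modulo $Q$ has mean value $O(z^{-\eta/2})$ on the primes up to $z$ which do not divide $Q$. So for $C_1$ large, every unit is a product of exactly $u-u'$ such primes. This proves the claim.

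Let $2^{\rho-3}$ be the $2$-part of $b_\emptyset$. Choose $\mathfrak f_i$ $(i\ge1)$ with $f_i\equiv3\pmod{2^\rho}$ and $f_i\le z^{C_0+1}=2^{s/2}$, such that $w_i$ is prime to
$$6\,(\nu_i-1)\;h(\pi(\mathfrak d_i))\;h(\pi(\mathfrak d_i)\pi(\mathfrak l))\prod_{j<i}w_j .\tag{9}$$
Primes dividing $6\nu_i$ cannot divide $w_i$, and the other prime factors of (9) form the set $\mathcal U$. If $a>0$, choose $\mathfrak f_0$ with $f_0\equiv1\pmod{3\cdot2^{a+\rho}}$ and $f_0=e^{O(s)}$.

**Step 3.** The variable primes are the $\mathfrak p_j$ with $j>J_0$, together with $\mathfrak a$ and $\mathfrak q$. We require their norms to be $\equiv1\pmod{2^\rho}$. Each is subject to a Frobenius condition of kind (b), with $[L:F]\le2^{m+s}$ and $\Lambda\le s^{O(1)}$. By (L4), no condition links $\mathfrak a$ to another variable prime.

## §5. The construction of curves of prescribed genus.

Fix a class $(a,g_0)$ and the primes of Steps 1 and 2. For a choice of variable primes put
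$$X=2^a\nu\Phi=\Omega\,(N\mathfrak a+1)(N\mathfrak q+1)\prod_{j>J_0}(N\mathfrak p_j+1).\tag{10}$$
Here $\Omega$ does not depend on the variable primes, and $|\log\Omega|\ll s\log s$. Let $H=\exp(s^{3/2}/10)$.

**(5.1) Proposition.** *Every $g$ in the class $(a,g_0)$ with $H/2\le X-g\le H$ is good.*

*Proof.* By the congruences in Steps 2 and 3, the integer $3^u\Phi/\Phi_0$ is congruent to $3^u$ modulo $2^{\rho-2}$. Hence $\Phi\equiv\Phi_0\pmod Q$. By (8) it follows that
$$\theta=\frac1Q\Bigl(\nu\Phi-\frac{\nu\alpha h(3)}3-\frac{g-1}{2^a}\Bigr)$$
is an integer. It satisfies $\exp(s^{4/3})\le\theta\le H$.

We look for a code with $c(I_\emptyset)=\mu_\emptyset$, and with $c(I_A)=b_\emptyset\mu_A$ for the other $I_A\in\mathcal I$. Put $w=\prod w_i$. By (3), the equation $g(K)=g$ becomes
$$\theta=\sum_{i=1}^u9\,b_{\{\mathfrak d_i\}}\,w_i'\,\frac w{w_i}\,\mu_{\{\mathfrak d_i\}}+w\Bigl(\mu_\emptyset+\sum_{\emptyset\ne A\subset\{\mathfrak p_1,\dots,\mathfrak p_J\}}9^{|A|}b_A\,\mu_A\Bigr).$$

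By (9) the $w_i$ are pairwise coprime, and $w_i$ is prime to $9b_{\{\mathfrak d_i\}}w_i'$. So there are $0\le\mu_{\{\mathfrak d_i\}}<w_i$ for which the first sum is congruent to $\theta$ modulo $w$. This sum is $e^{O(s\log s)}$, which is less than $\theta$. It remains to represent a given integer in $[0,H]$ by the bracket.

Attach to $A$ the integer $\lambda=\sum_{\mathfrak p_j\in A}2^{j-1}$. By (2.3) and (5),
$$\log_2\bigl(9^{|A|}b_A\bigr)=\lambda s/4+O(s^{2/3}).$$
List the number $1$, and then the numbers $9^{|A|}b_A$ in the order of $\lambda=1,\dots,2^J-1$. Consecutive ratios lie between $1$ and $2^{s/3}$, and the last number exceeds $H$. The greedy algorithm therefore gives a representation with $0\le\mu_A\le2^{s/3}$.

Since $b_\emptyset=e^{O(s^{2/3})}$, all the required values $c(I_A)$ are less than $2^s$. The code exists by (1.1), and $g$ is good by (2.1). $\square$

## §6. Curves with many points in almost all genera.

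**(6.1) Theorem.** *Let $q$ be a square, and let $F$ be admissible of degree $n$ and conductor $P$. Let $s$ be an integer with*
$$\max(P^2,\ \log\log x)\le s\le\min(e^{\sqrt n},\ \sqrt{\log x}\,).$$
*Then $N_q(g)\ge(\sqrt q-1)(g-1)$ for all $g\equiv1\pmod{M_F}$ in $[x,2x]$, with $O(2^{-s}x)$ exceptions. The constant depends only on $q$.*

*Proof.* We may assume that $s$ is large, and we discard the $g\equiv1\pmod{2^s}$. The others lie in at most $sQ=e^{O(s\log s)}$ classes. Put
$$Z=\exp(s^{5/4}),\qquad\epsilon=\eta/8.$$
It suffices to show that each class contains $O(xZ^{-\epsilon})$ exceptions. Fix a class, and put $X_1=x/(\Omega Z)$.

*Two Dirichlet polynomials.* Let $\mathcal A$ be the set of allowed primes $\mathfrak a$ with norm in $[Z,2Z]$ for which $(N\mathfrak a+1)/2$ has no prime factor below $Z^{1/(2C_0)}$. Since $N\mathfrak a\equiv1\pmod{24}$, Lemma (4.1) gives $|\mathcal A|\ge Ze^{-O(s)}$. Put
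$$A(t)=\frac1{|\mathcal A|}\sum_{\mathfrak a\in\mathcal A}(N\mathfrak a+1)^{it}.$$

Let $\mathcal B$ be the set of allowed tuples $(\mathfrak p_j)_{j>J_0}$. By (4.1) we have $|\mathcal B|\ge e^{-O(Js)}\prod_{j>J_0} y^{2^{j-1}}$. Fix a smooth function $0\le\psi\le1$ which is supported in $[-3,3]$ and equals $1$ on $[-2,2]$. For a tuple in $\mathcal B$ and an allowed $\mathfrak q$, put $N=(N\mathfrak q+1)\prod_{j>J_0}(N\mathfrak p_j+1)$. Give this pair the weight
$$\frac{[L:F]\log N\mathfrak q}{|\mathcal B|\,(N\mathfrak q+1)}\ \psi\Bigl(\log\frac N{X_1}\Bigr),$$
where $L$ is the field which defines the condition on $\mathfrak q$. Let $c_N$ be the total weight of $N$, and put
$$B(t)=\sum_Nc_NN^{it},\qquad B_0(t)=X_1^{it}\int\psi(\omega)e^{it\omega}d\omega .$$

The primes $\mathfrak q$ have norm $x^{1-o(1)}$, because $s^{3/2}=o(\log x)$. Apply (4) for each tuple, and insert the factor $(1+1/N\mathfrak q)^{it}$ by partial summation. This costs a factor $1+|t|/N\mathfrak q$, and gives
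$$B(t)-B_0(t)\ll x^{-\eta/2}\qquad\text{for }|t|\le x^{1+\eta/4}.\tag{11}$$

We also have $c_N\le e^{O(Js)}\tau_J(N)\log x/X_1$. Now $\sum_{N\le Y}\tau_J(N)^2\le Y(1+\log Y)^{J^2}$ and $\log\log x\le s$. Hence
$$\sum c_N^2\le e^{O(s\log^2s)}/X_1 .\tag{12}$$

*Large values of $A$.* Let $\mathcal T$ be the set of $|t|\le x^2$ with $|A(t)|>Z^{-\epsilon}$. Take $j=\lceil2\log x/\log Z\rceil$. Each $N\mathfrak a+1$ has boundedly many prime factors. So the coefficients of $A^j$ are at most $(nj^{O(1)}/|\mathcal A|)^j$, and their sum is $1$. The mean value theorem [I-K, Ch. 9] gives
$$\int_{|t|\le x^2}|A(t)|^{2j}dt\le e^{O(sj)}=x^{o(1)}.$$
So $\mathcal T$ has measure at most $x^{4\epsilon+o(1)}$.

*The variance.* Put $T=20x/H$, so that $T\le X_1$. Let $\phi\ge0$ be smooth, with support in $[-1,1]$ and integral $1$. Define
$$f(\omega)=\frac1{|\mathcal A|}\sum_{\mathfrak a\in\mathcal A}\sum_Nc_N\,T\phi\bigl(T(\omega-\log((N\mathfrak a+1)N))\bigr).$$
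Its Fourier transform is $\hat\phi(t/T)A(t)B(t)$. Let $f^*$ be the function with Fourier transform $\hat\phi(t/T)A(t)B_0(t)$. By the choice of $\psi$, we have $f^*(\omega)=1$ whenever $\Omega e^\omega\in[x,3x]$. By Plancherel's formula,
$$\int|f-f^*|^2d\omega\ll\int|\hat\phi(t/T)|^2\,|A(t)|^2\,|B(t)-B_0(t)|^2dt .$$

The range $|t|>x^{1+\eta/4}$ is negligible by the decay of $\hat\phi$. By (11), the rest of $\mathcal T$ contributes at most $x^{4\epsilon-\eta+o(1)}$. Outside $\mathcal T$ we use $|A|\le Z^{-\epsilon}$, the mean value theorem and (12). This gives the contribution $Z^{-2\epsilon}e^{O(s\log^2s)}$. Altogether
$$\int|f-f^*|^2d\omega\ll Z^{-\epsilon}.$$

Suppose that $g\in[x,2x]$ lies in our class and is not good. By (5.1), no number (10) lies in $[g+H/2,\,g+H]$. So $f(\omega)=0$ whenever $\Omega e^\omega\in g+3H/4+[0,1)$. These intervals of values of $\omega$ are disjoint for distinct $g$, and each has length at least $1/(3x)$. Hence there are $O(xZ^{-\epsilon})$ such $g$. $\square$

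**(6.2) Proposition.** *Let $q=4$, or let $q=p^{2e}$ with $p\ge5$ and $e\in\{1,2,4,\dots\}$. For every large power $n$ of $2$ there is an admissible field of degree $n$ with $P\le n^{O(1)}$.*

*Proof.* We need a prime $P$ with $P\equiv1\pmod{2n}$ and $P\equiv2\pmod 3$, modulo which $2$ is an $n$-th power. If $p\ge5$, we also require that $p^{(P-1)/n}$ has order $e$. These are Frobenius conditions in the extensions of $\mathbb Q(\zeta_{2n})$ generated by $\zeta_3$, $2^{1/n}$ and $p^{1/n}$. Ramification at $3$ and at $p$ shows that they are compatible. So (4) provides such a $P\le n^{O(1)}$.

The subfield of degree $n$ of $\mathbb Q(\zeta_P)$ is real. The prime $3$ is inert in it, since $3$ is a non-residue modulo $P$. Its narrow class number is odd by genus theory, since it is a cyclic $2$-extension of $\mathbb Q$ ramified at a single prime. $\square$

**(6.3) Corollary.** *For $q$ as in (6.2) and large $x$, there is an odd $M\le\exp((\log\log\log x)^3)$ such that (1) holds for all $g\equiv1\pmod M$ in $[x,2x]$, with $O(x/\log x)$ exceptions.*

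*Proof.* Take $s=\lceil2\log\log x\rceil$, and a field from (6.2) with $\log^2s\le n<2\log^2s$. By (5) we have $M_F\le h(1)\le e^{O(n\log n)}$. $\square$

**(6.4) Corollary.** *Let $q$ be a square. Suppose that there are admissible fields of conductors $P_1<P_2<\cdots$ and degrees $n_j\ge4\log^2P_j$, for each of which $\gcd(h(1),3h(3))=1$. Then the good genera have upper density one. If moreover $P_{j+1}\le e^{P_j}$ for large $j$, then they have density one, and*
$$N_q(g)\sim(\sqrt q-1)\,g$$
*as $g\to\infty$ outside a set of density zero.*

*Proof.* With $s=P_j^2$, Theorem (6.1) applies for $\exp(P_j^4)\le x\le\exp\exp(P_j^2)$. The proportion of exceptions there tends to zero with $j$. Under the second hypothesis these ranges cover all large $x$. The asymptotic formula follows from (1) and [D-V]. $\square$

**(6.5) Remark.** For $q$ as in (6.2) and a large power $n$ of $2$, formula (4) gives $e^{\sqrt n/2}n^{-O(1)}$ admissible fields of degree $n$ with $n\ge4\log^2P$. The Cohen–Lenstra heuristics suggest that a positive proportion of them have $M_F=1$. A single such field for each $n$ would give density one.

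## References.

[C] Carayol, H.: Sur la mauvaise réduction des courbes de Shimura, *Compositio Math.* **59** (1986), pp. 151–230.

[C-W-Z] Csirik, J., Wetherell, J. & Zieve, M.: On the genera of $X_0(N)$, arXiv:math/0006096.

[D-V] Drinfeld, V. & Vlăduţ, S.: The number of points of an algebraic curve, *Funct. Anal. Appl.* **17** (1983), pp. 53–54.

[E] Elkies, N., Howe, E., Kresch, A., Poonen, B., Wetherell, J. & Zieve, M.: Curves of every genus with many points II, *Duke Math. J.* **122** (2004), pp. 399–422.

[G-V] van der Geer, G. & van der Vlugt, M.: Quadratic forms, generalized Hamming weights of codes and curves with many points, arXiv:alg-geom/9412011.

[I] Ihara, Y.: Some remarks on the number of rational points of algebraic curves over finite fields, *J. Fac. Sci. Univ. Tokyo* **28** (1981), pp. 721–724.

[I-K] Iwaniec, H. & Kowalski, E.: *Analytic number theory*, Amer. Math. Soc., 2004.

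[L] Liu, B.: Zero-free half-planes for Hecke $L$-functions over number fields and Quasi-Riemann Hypothesis, arXiv:2610.26835.

[M-R] Matomäki, K. & Radziwiłł, M.: Multiplicative functions in short intervals, *Ann. of Math.* **183** (2016), pp. 1015–1056.

[O] OpenAI: The Quasi-Riemann Hypothesis: a zero-free half-plane $\operatorname{Re}s>7/8$, preprint, 2026.

[T] Totient values in short intervals, arXiv:2612.48714.

[T-V-Z] Tsfasman, M., Vlăduţ, S. & Zink, T.: Modular curves, Shimura curves, and Goppa codes, better than Varshamov–Gilbert bound, *Math. Nachr.* **109** (1982), pp. 21–28.

[V] Voight, J.: *Quaternion algebras*, Graduate Texts in Math. **288**, Springer, 2021.
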